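\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bfR}{\mathbf{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SC}{\sigma_{\mathrm{sc}}}
\newcommand{\MP}{\sigma_{\mathrm{MP}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Almost-Hermitian matrices and Karamata's argument]{Almost-Hermitian random matrices and Karamata's argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the bulk scaling limit for the almost-Hermitian Gaussian and Laguerre unitary ensembles, in the form stated by Ameur and Byun. The 1-point function is a partial sum of a positive series whose generating function is known in closed form. After rescaling, this generating function tends to the Laplace transform of a shifted squared Gaussian, and the Weierstrass approximation theorem finishes the proof. No contour integrals, asymptotics of orthogonal polynomials or Ward equations are used. The same two generating functions give the cross-sections and the edge limits.
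\end{abstract}

\maketitle

\section{Introduction}

This note concerns ensembles of $N$ eigenvalues which lie at distance of order $\tfrac1N$ from the real axis. Fyodorov, Khoruzhenko and Sommers \cite{FKS,FKS2} found that the elliptic Ginibre ensemble in this regime, the \emph{almost-Hermitian GUE (AGUE)}, has a bulk limit intermediate between the sine process and the Ginibre process. The main result of Ameur and Byun \cite{AB} is that this limit is shared by the AGUE and by its Laguerre counterpart, the \emph{ALUE}, with a parameter fixed by the Hermitian equilibrium density. They also obtain it for ensembles concentrated near a circle.

We shall deduce the bulk theorems for AGUE and ALUE (Theorems \ref{bulkG} and \ref{bulkL}) from one elementary lemma and two classical summation formulas. The complete proof occupies Sections \ref{gen} and \ref{bulk}. The later sections treat the remaining theorems in the introduction of \cite{AB}.

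\subsubsection*{Notational conventions}
We write $\zeta=\xi+i\eta$ for the original variable and $z=x+iy$ for the rescaled one. As in \cite{AB}, $dA=\tfrac1\pi\,d\xi\,d\eta$ and $\Delta=\partial\bar\partial$. The symbols $H_j$, $L_j^\nu$, $J_\nu$, $I_\nu$, $K_\nu$ denote the Hermite and Laguerre polynomials and the Bessel functions, normalized as in \cite{NIST}. A constant $c>0$ is fixed, and $N$ is always taken sufficiently large.

\subsection{Purpose and aims}
The limits below are known, and our aim is to simplify their proofs. For AGUE, Akemann, Cikovic and Venker \cite{ACV} analyse a double integral representation of the kernel. Akemann, Duits and Molag \cite{ADM} reduce this to a single contour integral, which they treat by steepest descent. The proof in \cite{AB} combines a classification of translation invariant solutions to Ward's equation \cite{AKM} with two separate applications of Plancherel--Rotach asymptotics, one for cross-sections and one for translation invariance. For ALUE, Byun and Noda \cite{BN} derive a second-order differential equation for the kernel and apply Plancherel--Rotach asymptotics to its right-hand side. This also removes an integrality assumption made in \cite{AB}.

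Closest to our argument are \cite{ADM} and the work of Dean, Le Doussal, Majumdar and Schehr on trapped fermions \cite{DLMS}. In both, a kernel is recovered from Mehler's formula by inversion along a complex contour. Our observation is that the inversion can be omitted. On the diagonal the series has nonnegative terms, even at non-real points, so its values for real parameters already determine the limit of the partial sums. The device which exploits positivity is Karamata's \cite{Ka}, and its use with heat kernels is classical in spectral theory. A related idea, weak convergence of the measures formed from the terms of a Bergman density, is used by Zelditch and Zhou \cite{ZZ}.

\subsection{General setup}
Given a potential $Q_N$, consider the probability measure on $\C^N$ proportional to
\[
\prod_{j<l}|\zeta_j-\zeta_l|^2\prod_{j=1}^Ne^{-NQ_N(\zeta_j)}\,dA(\zeta_j).
\]
Let $q_0,q_1,\dots$ be the orthonormal polynomials in $L^2(e^{-NQ_N}dA)$ and put $w_j=q_je^{-NQ_N/2}$; both depend on $N$. The process is determinantal with kernel $\sum_{j<N}w_j(\zeta)\overline{w_j(\zeta')}$, so its 1-point function is
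\[
\bfR_N(\zeta)=\sum_{j=0}^{N-1}|w_j(\zeta)|^2.
\]
For a zooming point $p\in\R$ we define the microscopic scale, the rescaled 1-point function and the cross-section by
\[
\delta_N=\frac1{\sqrt{N\Delta Q_N(p)}},\qquad R_N(z)=\delta_N^2\,\bfR_N(p+\delta_Nz),\qquad c_N(p)=\frac1N\int_\R\bfR_N(p+i\eta)\,d\eta.
\]
All bulk limits will be expressed through the function
\[
F_a(t)=\frac1{\sqrt{2\pi}}\int_{-2a}^{2a}e^{-\frac12(v-t)^2}\,dv .
\]

\subsection{Almost-Hermitian GUE}
Here the potential is
\begin{equation}\label{QG}
Q_N(\zeta)=\tfrac12\xi^2+\tfrac1{2k}\eta^2,\qquad k=\tfrac{c^2}N.
\end{equation}
Let $\SC(p)=\frac1{2\pi}\sqrt{4-p^2}$. The next two statements are Theorems 1.4 and 1.3 of \cite{AB}.

\begin{thm}\label{bulkG} (``\emph{Bulk limit, Gaussian case}'') Let $-2<p<2$. Then $R_N(z)\to F_a(2\im z)$ locally uniformly on $\C$, where $a=\pi c\,\SC(p)$.
\end{thm}

\begin{thm}\label{csG} (``\emph{Cross-sections, Gaussian case}'') For $-2<p<2$ we have $c_N(p)\to\pi\SC(p)$.
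\end{thm}

The soft edge requires a thicker droplet. The following theorem is due to Bender \cite{Be}; we use the formulation in \cite[Theorem 1.5]{AB}.

\begin{thm}\label{edgeG} (``\emph{Soft edge}'') In \eqref{QG} take instead $k=c^2N^{-1/3}$, and rescale about $p=2(1+k)^{-1/2}$. Then, locally uniformly on $\C$,
\[
R_N(z)\to4c^2\sqrt{2\pi}\,e^{\frac43c^6-2y^2}\int_0^\infty e^{4c^3(u+x)}\,|\Ai(2c(z+u)+c^4)|^2\,du.
\]
\end{thm}

\subsection{Almost-Hermitian LUE}
Fix a real number $\nu>-1$ and define $Q_N$ by
\begin{equation}\label{QL}
e^{-NQ_N(\zeta)}=|\zeta|^\nu K_\nu(B|\zeta|)\,e^{B\tau\xi},\qquad B=\tfrac{N^2}{c^2},\quad\tau=1-\tfrac{c^2}N.
\end{equation}
Let $\MP(p)=\frac1{2\pi}\sqrt{(4-p)/p}$. The next two statements are Theorems 1.7 and 1.6 of \cite{AB}. The first is stated there for integer $\nu$ and was extended to all $\nu>-1$ in \cite{BN}.

\begin{thm}\label{bulkL} (``\emph{Bulk limit, Laguerre case}'') Let $0<p<4$. Then $R_N(z)\to F_a(2\im z)$ locally uniformly on $\C$, where $a=\pi c\sqrt p\,\MP(p)$.
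\end{thm}

\begin{thm}\label{csL} (``\emph{Cross-sections, Laguerre case}'') For $0<p<4$ we have $c_N(p)\to\pi\MP(p)$.
\end{thm}

The limit at the origin goes back to Osborn \cite{Os}; see \cite[Theorem 1.8]{AB}.

\begin{thm}\label{edgeL} (``\emph{Singular edge}'') Locally uniformly on $\C\setminus(-\infty,0]$,
\[
B^{-2}\,\bfR_N(z/B)\to\tfrac12K_\nu(|z|)\,e^{x}\int_0^{2c}v\,e^{-v^2/2}\,|J_\nu(v\sqrt z)|^2\,dv.
\]
\end{thm}

\subsection{Almost-circular ensembles}
Let $Q_N(\zeta)=g_N(|\zeta|)$ be subharmonic on $\C\setminus\{0\}$, with $g_N'$ locally absolutely continuous, $g_N(1)=0$ and $g_N'(1)=2$. We assume that there is $\rho>0$ such that, for every fixed $L$,
\begin{equation}\label{circ}
\Delta Q_N(\zeta)/N\to\rho^{-2}\qquad\text{uniformly for }\big||\zeta|-1\big|\le L/N.
\end{equation}
The droplet is the annulus $r_N\le|\zeta|\le1$, where $g_N'(r_N)=0$. Put $p_N=\frac12(1+r_N)$ and $\delta_N=(N\Delta Q_N(p_N))^{-1/2}$. By rotational symmetry it suffices to zoom at $p_N$.

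\begin{thm}\label{bulkC} (``\emph{Bulk limit, circular case}'') We have $\delta_N^2\bfR_N(p_N+i\delta_Nz)\to F_{\rho/4}(2\im z)$ locally uniformly on $\C$.
\end{thm}

\begin{rmk*}
This is \cite[Theorem 1.9]{AB} with one hypothesis made explicit. There the limit \eqref{circ} is written only at $\zeta=1$, but it is used across the annulus to compute $r_N$. Some uniformity is necessary, since an arbitrarily small perturbation of $Q_N$ can change $\Delta Q_N(1)$ at will. Byun and Seo \cite{BS} secure it by assuming $g_N'''=O(N)$.
\end{rmk*}

\subsection{Plan of this paper}
Section \ref{gen} contains the Tauberian lemma and the summation formulas. In Section \ref{bulk} we prove Theorems \ref{bulkG} and \ref{bulkL}. Section \ref{cross} treats cross-sections, Section \ref{edge} the edges, and Section \ref{further} the correlation kernels and the circular case. The appendix verifies the two known orthogonality relations that we use.

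\section{Generalities about generating functions}\label{gen}

\subsection{Karamata's argument}
The following is a form of the continuity theorem for Laplace transforms.

\begin{lem}\label{kar}
Let $m_{N,j}\ge0$, and let $\mu$ be a finite positive measure on $[0,\infty)$ with $\mu(\{1\})=0$. If
\[
\sum_{j=0}^\infty m_{N,j}\,e^{-\lambda j/N}\to\int e^{-\lambda t}\,d\mu(t)\qquad(\lambda=0,1,2,\dots),
\]
then $\sum_{j<N}m_{N,j}\to\mu([0,1))$.
\end{lem}

\begin{proof}
By linearity, $\sum_jm_{N,j}f(e^{-j/N})\to\int f(e^{-t})\,d\mu(t)$ for every polynomial $f$. Fix $\eps>0$. Since $\mu(\{1\})=0$, the Weierstrass theorem provides polynomials with $f_-\le\mathbf 1_{(1/e,1]}\le f_+$ on $[0,1]$ and $\int(f_+-f_-)(e^{-t})\,d\mu(t)<\eps$. As $m_{N,j}\ge0$, the sum $\sum_{j<N}m_{N,j}$ lies between the sums formed with $f_-$ and $f_+$. Let $N\to\infty$ and then $\eps\to0$.
\end{proof}

We apply this to the generating function
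\[
M_N(\zeta,s)=\sum_{j=0}^\infty s^j\,|w_j(\zeta)|^2 .
\]
For $\lambda\ge0$ we write $h=2c^2/(2c^2+\lambda)$.

\begin{lem}\label{crit} (``\emph{Criterion for the bulk limit}'') Let $0\le t_0<1$. Suppose that for every $\lambda\ge0$ and every convergent sequence $z_N\to x+iy$,
\begin{equation}\label{key}
\delta_N^2\,M_N(p+\delta_Nz_N,e^{-\lambda/N})\to\sqrt h\;e^{-\lambda t_0-2(1-h)y^2}.
\end{equation}
Then $R_N(z)\to F_a(2\im z)$ locally uniformly, with $a=c\sqrt{1-t_0}$.
\end{lem}

\begin{proof}
Since $\frac12+\frac\lambda{4c^2}=\frac1{2h}$, completing the square shows that the limit in \eqref{key} equals
\[
\frac1{\sqrt{2\pi}}\int_\R e^{-\lambda(t_0+v^2/4c^2)}\,e^{-\frac12(v-2y)^2}\,dv.
\]
Thus Lemma \ref{kar} applies to $m_{N,j}=\delta_N^2|w_j(p+\delta_Nz_N)|^2$, with $\mu$ the law of $t_0+V^2/4c^2$ for a Gaussian variable $V$ of mean $2y$ and variance $1$. It gives
\[
R_N(z_N)\to\mathbf P(t_0+V^2/4c^2<1)=\mathbf P(|V|<2a)=F_a(2y).
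\]
Convergence along all convergent sequences $z_N$ to a continuous limit is locally uniform convergence.
\end{proof}

\subsection{Two summation formulas}
Let $0<u<1$ and $Z=X+iY$. The formulas of Mehler and of Hille--Hardy \cite[(18.18.28), (18.18.27)]{NIST}, taken at the arguments $Z$ and $\bar Z$, read
\begin{align}
\label{meh}\sum_{j=0}^\infty\frac{(u/2)^j}{j!}|H_j(Z)|^2&=\frac1{\sqrt{1-u^2}}\exp\Big(\frac{2uX^2}{1+u}+\frac{2uY^2}{1-u}\Big),\\
\label{hh}\sum_{j=0}^\infty\frac{j!\,u^j}{\Gamma(j+\nu+1)}|L_j^\nu(Z)|^2&=\frac{e^{-2uX/(1-u)}}{(1-u)(\sqrt u\,|Z|)^\nu}\,I_\nu\Big(\frac{2\sqrt u\,|Z|}{1-u}\Big),\qquad Z\ne0.
\end{align}
Complex arguments are allowed by analytic continuation. Indeed, Cauchy's estimate for the generating functions in Appendix \ref{app} shows that the coefficients of $u^j$ grow subexponentially in $j$, locally uniformly in the arguments.

\section{Bulk scaling limits}\label{bulk}

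It remains to verify \eqref{key} for the two ensembles.

\subsection{Bulk scaling limit for AGUE}
For the potential \eqref{QG}, with any $0<k<1$, we have $\delta_N^2=\frac{4k}{N(1+k)}$ and (see Appendix \ref{app})
\begin{equation}\label{opG}
q_j(\zeta)=\Big(\frac N{2\sqrt k}\,\frac{(\tau/2)^j}{j!}\Big)^{1/2}H_j(\kappa\zeta),\qquad\tau=\frac{1-k}{1+k},\quad\kappa^2=\frac N{2(1-k)}.
\end{equation}
Note that $2\kappa^2\tau=\frac N2(1+\tau)=\frac N{2k}(1-\tau)$. Applying \eqref{meh} with $u=s\tau$ and multiplying by $e^{-NQ_N}$, we obtain for $0<s<1/\tau$ the exact formula
\begin{equation}\label{MG}
\delta_N^2M_N(\xi+i\delta_Ny,s)=\frac2{1+k}\sqrt{\frac k{1-s^2\tau^2}}\,\exp\Big(-\frac{N(1-s)\,\xi^2}{2(1+s\tau)}-\frac{2(1-s)\,y^2}{(1+k)(1-s\tau)}\Big).
\end{equation}

Now take $k=c^2/N$, $s=e^{-\lambda/N}$ and $\xi\to p$. Then
\[
N(1-s)\to\lambda,\qquad N(1-s\tau)\to\lambda+2c^2,\qquad1+s\tau\to2.
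\]
The prefactor in \eqref{MG} therefore tends to $\sqrt h$, and the exponent tends to $-\lambda p^2/4-2(1-h)y^2$. This is \eqref{key} with $t_0=p^2/4$. Since $c\sqrt{1-p^2/4}=\pi c\,\SC(p)$, Theorem \ref{bulkG} is proved. \qed

\subsection{Bulk scaling limit for ALUE}
We use the standard estimates \cite[\S10.40(i)]{NIST}, as $X\to+\infty$,
\begin{equation}\label{bes}
K_\nu(X)\sim\sqrt{\frac\pi{2X}}\,e^{-X},\qquad I_\nu(X)\sim\frac{e^X}{\sqrt{2\pi X}},\qquad\frac{K_\nu'(X)}{K_\nu(X)}=-1-\frac1{2X}+O(X^{-2}).
\end{equation}
We first find the scale. For $f=\log K_\nu$, Bessel's equation and \eqref{bes} give
\[
f''+f'/X=1+\nu^2/X^2-(f')^2=-1/X+O(X^{-2}).
\]
Evaluating at $X=Bp$, we get $N\Delta Q_N(p)=-\frac{B^2}4(f''+f'/X)\sim\frac B{4p}$, that is,
\begin{equation}\label{scale}
B\delta_N^2\to4p.
\end{equation}

The orthonormal polynomials for \eqref{QL} are (see Appendix \ref{app})
\begin{equation}\label{opL}
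q_j(\zeta)=\Big(\frac{B(\kappa\tau)^{\nu+1}\,j!}{\Gamma(j+\nu+1)}\Big)^{1/2}\tau^jL_j^\nu(\kappa\zeta),\qquad\kappa=\frac{B(1-\tau^2)}{2\tau}.
\end{equation}
For $0<s\le1$ put $r=\sqrt s$ and $h_N=(1-\tau^2)/(1-s\tau^2)$. Then \eqref{hh} with $u=s\tau^2$ gives the exact formula
\begin{equation}\label{ML}
M_N(\zeta,s)=\frac{B^2h_N}{2r^\nu}\,K_\nu(B|\zeta|)\,I_\nu(Bh_Nr|\zeta|)\,e^{B\tau(1-h_Ns)\xi}.
\end{equation}

Take $s=e^{-\lambda/N}$, so that $h_N\to h$ and $N(1-r)\to\lambda/2$. We insert \eqref{bes} in \eqref{ML} and rearrange the exponent by means of $B(1-\tau)=N$ and the identity
\[
(1-h_Nr)-\tau(1-h_Ns)=\frac{(1-\tau)(1-r)}{1+r\tau}.
\]
The result is that, uniformly for $|\zeta|\ge p/2$,
\begin{equation}\label{ML2}
M_N(\zeta,s)=(1+o(1))\,\frac{B\sqrt h}{4|\zeta|}\exp\Big(-\frac{N(1-r)}{1+r\tau}\,\xi-(1-h_Nr)\,B(|\zeta|-\xi)\Big).
\end{equation}
For $\zeta=p+\delta_Nz_N$, it follows from \eqref{scale} that $B\delta_N^2/(4|\zeta|)\to1$ and
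\[
B(|\zeta|-\xi)=\frac{B\eta^2}{|\zeta|+\xi}\to2y^2.
\]
Hence \eqref{key} holds with $t_0=p/4$. Since $c\sqrt{1-p/4}=\pi c\sqrt p\,\MP(p)$, Theorem \ref{bulkL} is proved. \qed

\section{Pointwise convergence of cross-sections}\label{cross}

We prove Theorems \ref{csG} and \ref{csL} together. Since $1\le e\cdot e^{-j/N}$ for $j<N$,
\[
R_N(iy)\le e\,\delta_N^2\,M_N(p+i\delta_Ny,e^{-1/N}).
\]
The right-hand side is at most $C\exp(-b\,y^2/(1+|y|))$ for all real $y$ and all large $N$, with positive constants $b$ and $C$. For AGUE this is clear from \eqref{MG}. For ALUE it follows from \eqref{scale} and \eqref{ML2}, because $1-h_Nr\to1-h>0$ when $\lambda=1$, and $|\zeta|-p\ge\delta_N^2y^2/(2p+|y|)$ when $\delta_N\le1$.

Put $\rho=\lim N\delta_N$, which is $2c$ for AGUE and $2c\sqrt p$ for ALUE. By dominated convergence,
\[
c_N(p)=\frac1{N\delta_N}\int_\R R_N(iy)\,dy\to\frac1\rho\int_\R F_a(2y)\,dy=\frac{2a}\rho .
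\]
This equals $\pi\SC(p)$ in the first case and $\pi\MP(p)$ in the second. \qed

\section{Edge scaling limits}\label{edge}

The formulas \eqref{MG} and \eqref{ML} hold at the edges too. Only the limiting measure changes. As before, we work along a convergent sequence $z_N\to z$.

\subsection{Edge scaling limit for AGUE}
Put $\eps=N^{-1/3}$, so that $k=c^2\eps$. Fix $\lambda>-c^2$ and let $s=e^{-2\lambda\eps}$ and $\omega=\tanh(\lambda\eps)$. Then $s=\frac{1-\omega}{1+\omega}$, and $s\tau<1$ for large $N$. Let $\mu_N$ be the measure with mass $\delta_N^2|w_j(p+\delta_Nz_N)|^2$ at the point $\eps(N-j)$, for each $j\ge0$. Thus $R_N(z_N)=\mu_N((0,\infty))$.

Write $z_N=x_N+iy_N$. Since $p+\delta_Nx_N=2(1+c\eps^2x_N)/\sqrt{1+k}$, formula \eqref{MG} becomes
\[
\int e^{2\lambda t}d\mu_N(t)=\frac{(1+\omega)\sqrt k}{\sqrt{(\omega+k)(1+\omega k)}}\exp\Big(2N\lambda\eps-\frac{2N\omega(1+c\eps^2x_N)^2}{1+\omega k}-\frac{2\omega y_N^2}{\omega+k}\Big).
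\]
As $\omega=\lambda\eps-\frac13\lambda^3\eps^3+O(\eps^5)$ and $N\eps^3=1$, this tends to
\begin{equation}\label{airylim}
\frac c{\sqrt{c^2+\lambda}}\exp\Big(\tfrac23\lambda^3+2c^2\lambda^2-4c\lambda x-\frac{2\lambda y^2}{c^2+\lambda}\Big).
\end{equation}

For $\theta>0$ and real $\alpha,\beta$ one has \cite[Lemma 2.6]{Ok}
\[
\int_\R e^{\theta t}\Ai(t+\alpha)\Ai(t+\beta)\,dt=\frac1{2\sqrt{\pi\theta}}\exp\Big(\frac{\theta^3}{12}-\frac{\theta(\alpha+\beta)}2-\frac{(\alpha-\beta)^2}{4\theta}\Big).
\]
Both sides are entire in $\alpha$ and $\beta$, because the Airy factors grow at most like $e^{C\sqrt{|t|}}$ as $t\to-\infty$ and decay superexponentially as $t\to+\infty$. Taking $\theta=2(c^2+\lambda)$ and $\alpha=\bar\beta=2cz+c^4$, we find that \eqref{airylim} equals $\int e^{2\lambda t}d\mu(t)$, where
\[
d\mu(t)=2c\sqrt{2\pi}\,e^{\frac43c^6-2y^2+4c^3x+2c^2t}\,|\Ai(t+2cz+c^4)|^2\,dt.
\]
Convergence of moment generating functions in a neighbourhood of $0$ implies weak convergence of the measures \cite{Cu}. Therefore $R_N(z_N)\to\mu((0,\infty))$, and the substitution $t=2cu$ gives Theorem \ref{edgeG}. \qed

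\subsection{Edge scaling limit for ALUE}
Let $z\notin(-\infty,0]$. By \eqref{ML},
\[
B^{-2}M_N(z_N/B,e^{-\lambda/N})\to\tfrac h2K_\nu(|z|)\,I_\nu(h|z|)\,e^{(1-h)x}.
\]
Weber's second exponential integral \cite[\S13.31]{Wa} states that
\[
\int_0^\infty v\,e^{-v^2/2h}\,|J_\nu(v\sqrt z)|^2\,dv=h\,e^{-hx}I_\nu(h|z|).
\]
Recall that $\frac1{2h}=\frac12+\frac\lambda{4c^2}$. The limit above is thus the Laplace transform of the image of the measure
\[
\tfrac12K_\nu(|z|)\,e^x\,v\,e^{-v^2/2}\,|J_\nu(v\sqrt z)|^2\,dv\qquad(v>0)
\]
under $v\mapsto v^2/4c^2$. Lemma \ref{kar} now gives Theorem \ref{edgeL}. \qed

\section{Further results and concluding remarks}\label{further}

\subsection{Correlation kernels}
Theorems \ref{bulkG} and \ref{bulkL} determine all correlation functions by the usual polarization argument (cf.\ \cite{AKM}), which we include for completeness.

By \eqref{QG}, or by \eqref{QL}, \eqref{bes} and \eqref{scale}, we have locally uniformly
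\[
NQ_N(p+\delta_Nz)=\alpha_N+\beta x+2y^2+o(1),
\]
where $\alpha_N$ is a real constant, $\beta=2cp$ for AGUE and $\beta=2c\sqrt p$ for ALUE. The functions
\[
P_N(z,w)=\delta_N^2\,e^{-\alpha_N-\beta(z+\bar w)/2}\sum_{j<N}q_j(p+\delta_Nz)\,\overline{q_j(p+\delta_Nw)}
\]
are entire in $(z,\bar w)$, and $P_N(z,z)\to e^{2y^2}F_a(2y)$ locally uniformly. By the Cauchy--Schwarz inequality they form a normal family, and every limit is determined by its values on the diagonal.

The rescaled kernel is $P_N(z,w)\,e^{-(\im z)^2-(\im w)^2+o(1)}$ times the factor $e^{i\beta(\im z-\im w)/2}$, which cancels in determinants. With this factor removed, it converges locally uniformly to the kernel of \cite{FKS,FKS2},
\[
\frac{e^{-(\im z)^2-(\im w)^2}}{\sqrt{2\pi}}\int_{-2a}^{2a}e^{-\frac12v^2-iv(z-\bar w)}\,dv.
\]

\subsection{Almost-circular ensembles}
We now prove Theorem \ref{bulkC}. Here the $q_j$ are monomials and no generating function is needed. We use direct summation, which is the standard method for radial potentials (cf.\ \cite{BS}).

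Put $W_N(u)=Ng_N(e^{u/N})$. Then $W_N(0)=0$, $W_N'(0)=2$ and $W_N''(u)=\frac4Ne^{2u/N}\Delta Q_N(e^{u/N})\ge0$. By \eqref{circ}, $W_N$ and $W_N'$ converge locally uniformly to $W(u)=2u+2u^2/\rho^2$ and $W'(u)$. In particular $N\log r_N\to-\rho^2/2$ and $N\delta_N\to\rho$.

By convexity, $W_N(u)\ge3|u|-C$ for all $u$ and all large $N$. Dominated convergence therefore gives, uniformly for $0\le t\le1$,
\[
Z_N(t):=\int_\R e^{2tu-W_N(u)}\,du\to\rho\sqrt{\pi/2}\;e^{\rho^2(1-t)^2/2}.
\]
The squared norm of $\zeta^j$ is $\frac2NZ_N(\frac{j+1}N)$. Hence, for $|\zeta|=e^{u/N}$ and locally uniformly in $u$,
\[
\delta_N^2\bfR_N(\zeta)=\frac{(N\delta_N)^2}{2N}\sum_{j<N}\frac{e^{2ju/N-W_N(u)}}{Z_N(\frac{j+1}N)}\to\frac\rho{\sqrt{2\pi}}\int_0^1e^{-\frac12(2u/\rho+\rho(1-t))^2}\,dt.
\]
For $\zeta=p_N+i\delta_Nz$ we have $u\to-\rho^2/4-\rho y$. The substitution $v=\rho(\frac12-t)$ turns the limit into $F_{\rho/4}(2y)$. \qed

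\subsection{Further related works}
The proof of Lemma \ref{kar} yields no rate of convergence, whereas the longer arguments of \cite{ACV,ADM,BN} give error terms. Our method also relies on a closed form for $M_N$, so it does not address general almost-Hermitian potentials. Bulk universality for the almost-Hermitian Coulomb gas is the subject of a recent preprint of Ameur \cite{Am}. Its text was not available to us, and we neither use its results nor compare with its method.

\appendix

\section{Planar orthogonality}\label{app}

The relations \eqref{opG} and \eqref{opL} are the starting point of all the proofs cited above; they come from \cite{EM} and \cite{Os,Ak}, respectively. We check them here, in particular for non-integer $\nu$. Below, $t$ and $t'$ are small parameters.

\subsection{Hermite polynomials}
Recall that $\sum_jH_j(Z)t^j/j!=e^{2tZ-t^2}$. Under the probability measure $\frac N{2\sqrt k}e^{-NQ_N}dA$, the coordinates $\xi$ and $\eta$ are independent centred Gaussians with variances $1/N$ and $k/N$. So the expectation of $e^{2t\kappa\zeta-t^2}e^{2t'\kappa\bar\zeta-t'^2}$ is
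\[
\exp\Big(\frac{(t+t')^2-k(t-t')^2}{1-k}-t^2-t'^2\Big)=e^{2tt'/\tau}.
\]
Comparing coefficients gives \eqref{opG}.

\subsection{Laguerre polynomials}
Recall that $\sum_jL_j^\nu(Z)t^j=(1-t)^{-\nu-1}e^{-tZ/(1-t)}$. For $\nu>-1$, \cite[(10.43.19)]{NIST} gives
\[
\int_\C|\zeta|^{2n+\nu}K_\nu(B|\zeta|)\,dA=2^{2n+\nu+1}\,n!\,\Gamma(n+\nu+1)\,B^{-2n-\nu-2}.
\]
Termwise integration then shows that, for $|\alpha|+|\beta|<B$,
\[
\int_\C e^{\alpha\zeta+\beta\bar\zeta}\,|\zeta|^\nu K_\nu(B|\zeta|)\,dA=\frac{2^{\nu+1}B^\nu\,\Gamma(\nu+1)}{(B^2-4\alpha\beta)^{\nu+1}}.
\]
Take $\alpha=\frac{B\tau}2-\frac{\kappa t}{1-t}=\frac B2\cdot\frac{\tau-t/\tau}{1-t}$, and define $\beta$ likewise with $t'$. Then
\[
(1-t)(1-t')(B^2-4\alpha\beta)=B^2(1-\tau^2)(1-tt'/\tau^2),
\]
and therefore
\[
\sum_{j,l}t^j\,t'^{\,l}\int_\C L_j^\nu(\kappa\zeta)\,L_l^\nu(\kappa\bar\zeta)\,e^{-NQ_N}\,dA=\frac{\Gamma(\nu+1)}{B(\kappa\tau)^{\nu+1}}\Big(1-\frac{tt'}{\tau^2}\Big)^{-\nu-1}.
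\]
Comparing coefficients gives \eqref{opL}.

\end{document}
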